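# Exact decay rates in the Nevai–Totik theorem for Krein systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubkin proved that, for a Krein system with coefficient $a\in L^2$ and for $\alpha>1$, four quantities simultaneously decay like $e^{-cr^\alpha}$ for some $c>0$. They are the tail integral of $a$, the Fourier tail of the inverse Szegő function, the entropy, and a solution of the system. We show that the equivalence holds exactly for $\alpha\ge 1/2$, and for $a\in L^p$ exactly for $\alpha\ge 1-1/p$. For $a\in L^2$, with decay measured in mean square, the optimal constants $c$ coincide. The case $\alpha=1$ turns the known Nevai–Totik inequalities $4\Delta_\Pi\le\Delta_E\le 8\Delta_\Pi$ into the equality $\Delta_E=4\Delta_\Pi$. We also show that $e^{-Nr\log r}$ is the critical scale of decay for the existence of resonances.

## 1. Introduction

### 1.1. Notation

For $a\in L^1_{\rm loc}[0,\infty)$ consider the Krein system
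$$P'=izP-\bar aP_*,\qquad P_*'=-aP,\qquad P(0,z)=P_*(0,z)=1, \tag{1}$$
where $'=\partial_r$. Its spectral measure $\sigma$ is normalized so that $\mathcal U\varphi=\int_0^\infty\varphi(t)P(t,\cdot)\,dt$ satisfies $\|\mathcal U\varphi\|_\sigma^2=2\pi\|\varphi\|_2^2$. Here $\|\cdot\|_\sigma$ is the norm of $L^2(\sigma)$.

Let $w$ be the density of $\sigma$. We call $\sigma$ *Szegő* if $(\log w)/(1+x^2)\in L^1(\mathbb R)$. In that case $\Pi$ is the outer function in $\mathbb C_+$ with $|\Pi|^{-2}=w$ and $\Pi(i)>0$, and
$$G(z)=\frac{\Pi(z)-\Pi(i)}{z-i}.$$
If $\sigma_r,w_r$ correspond to $a(r+\cdot)$, the entropy is
$$K(r)=\log\Big(\frac1\pi\int\frac{d\sigma_r}{1+x^2}\Big)-\frac1\pi\int\frac{\log w_r}{1+x^2}\,dx .$$
Let $PW_r$ be the space of $L^2(\mathbb R)$ functions with spectrum in $[0,r]$, and let $\mathcal F$ be the unitary Fourier transform. Put
$$L(r)=\int_0^r|a|,\qquad A(r)=\int_r^\infty a,\qquad V(r)=\int_r^\infty|A|^2,\qquad D_z(r)=\int_r^\infty|P(t,z)|^2dt,$$
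$$T(r)=\int_r^\infty|\mathcal FG|^2=\operatorname{dist}^2_{L^2(\mathbb R)}(G,PW_r).$$
We set $A=V=\infty$ if the improper integral of $a$ diverges. We set $T=\infty$ unless $\sigma$ is absolutely continuous and Szegő and $G\in H^2(\mathbb C_+)$.

A *gauge* is a nondecreasing function $\omega\ge0$ with $\omega(r)/\log r\to\infty$. The *rate* of $F$ with respect to $\omega$ is
$$\tau(F)=\sup\{c>0:\ F(r)=O(e^{-c\,\omega(r)})\text{ as }r\to\infty\}\in[0,\infty],\qquad \sup\emptyset=0.$$
Consider the conditions

- **(A)** $\tau(A)>0$;
- **(B)** $\tau(T)>0$;
- **(C)** $\tau(K)>0$;
- **(D)** $\tau(P(\cdot,z))>0$ for some $z\in\mathbb C_+$.

### 1.2. Previous results

The Nevai–Totik theorem [NT] identifies the exponential decay rate of Verblunsky coefficients with the inverse radius of analyticity of the inverse Szegő function. The best continuous analogues known to me are the following.

1. Gubkin [G2, Theorem 1.1] proved that (A)–(D) are equivalent if $0\ne a\in L^2$ and $\omega=r^\alpha$ with $\alpha>1$. For $\omega=r$ he proved that $\tau(A),\tau(T),\tau(K)$ are infinite simultaneously. He remarks, without an example, that a superexponentially decaying solution may then fail to exist.
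2. For $a\in L^2$, Gubkin [G1, Theorem 3] proved $4\Delta_\Pi\le\Delta_E\le8\Delta_\Pi$. These numbers are recalled in §8. In our notation this reads $\tau(T)\le\tau(K)\le2\tau(T)$ for $\omega=r$.
3. For $a\in L^1_{\rm loc}$, exponential decay of $K$ implies that $\sigma$ is absolutely continuous and $\Pi$ continues analytically [G1, Theorem 1]. Sufficient conditions for such decay in terms of $A$ are in [G1, Theorem 5]. If (C) holds for $\omega=r^\alpha$ with some $\alpha>1$, the resonances (the zeros of $\Pi$) determine $a$ within that class [G1, Theorem 2].
4. For $a\in L^2$, Bessonov and Denisov [BD2, Theorem 4.1] showed that the entropy is comparable to $\|a\|_{H^{-1}}^2$.

### 1.3. New results

**Theorem 1.** *Let $\omega=r^\alpha$ with $\alpha>0$, let $1<p<\infty$, and let $0\ne a\in L^p(\mathbb R_+)$.*

1. *Conditions (A), (C), (D) are equivalent, and they follow from (B).*
2. *If $\alpha\ge1-1/p$, all four conditions are equivalent and*
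$$\tau(T)=\tau(K)=\sup_{z\in\mathbb C_+}\tau(D_z).$$
*If also $p\ge4/3$, this number equals $\tau(V)$.*
3. *If $\alpha<1-1/p$, some $a\in L^p$ satisfies (A), (C), (D) although $G\notin L^2(\mathbb R)$.*

**Corollary 2.** *If $L(r)=o(r)$, in particular if $a\in L^p$ for some $1\le p<\infty$, then $\Delta_E=4\Delta_\Pi$.*

Both follow from the next four theorems. In them, $a\in L^1_{\rm loc}$ and the gauge are arbitrary unless stated otherwise.

**Theorem 3.**

(a) *If $\sum_n\sqrt{K(n)}<\infty$, then $\sigma$ is absolutely continuous and Szegő. Whenever $\sigma$ has these two properties,*
$$\operatorname{dist}^2_{L^2(\sigma)}(G,PW_r)=\pi\big(e^{K(r)}-1\big),\qquad r\ge0. \tag{2}$$

(b) *With $\ell=\limsup_{r\to\infty}L(r+1)/\omega(r)$,*
$$\tau(T)\le\tau(K)\le\tau(T)+2\ell. \tag{3}$$

(c) *Let $\omega=r^\alpha$, $\alpha>0$, and $0<c<\lambda$. There is a coefficient vanishing on $[0,1]$ with $|a(r)|\le\lambda\alpha r^{\alpha-1}$, $\tau(K)\ge2c$ and $G\notin L^2(\mathbb R)$. Hence the constant $2$ in (3) is optimal.*

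By (a), replacing $dx$ with $d\sigma$ in the definition of $T$ makes (B) equivalent to (C) for every coefficient and every gauge.

**Theorem 4.** *Let $1<p<\infty$, $p'=p/(p-1)$ and $\theta=2/(p'+2)$. Suppose that $\|a\|_{L^p[r,r+1]}\le e^{o(\omega(r))}$. Then*
$$\theta\,\tau(K)\le2\tau(A)\le\tau(K),\qquad\text{and}\qquad\tau(V)=\tau(K)\ \text{ if }p\ge4/3. \tag{4}$$
*For $\omega=r^\alpha$, $\alpha>0$, this is sharp in the following senses.*

- *The first inequality is attained for some $a\in L^p$.*
- *For each $p\in(1,4/3)$, some $a\in L^p$ has $\tau(V)<\tau(K)$.*
- *The implication (C)$\Rightarrow$(A) fails for some $a\in L^1$, and for some $a$ with $|a(r)|\le Ce^{2\omega(r)}$.*

Thus for $a\in L^2$ we have $\tau(V)=\tau(T)=\tau(K)$ for every gauge with $\liminf\omega(r)/\sqrt r>0$. Together, (3) and (4) also contain the case $\alpha=1$ of Gubkin's theorem.

**Theorem 5.** *Let $z\in\mathbb C_+$ and $y=\operatorname{Im}z$.*

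(a) *Always $\tau(D_z)\le\tau(K)$.*

(b) *If $\omega=r^\alpha$ with $0<\alpha<1$, then $\tau(D_z)=\tau(K)$. If $\omega=r$, then $\tau(D_z)\ge\min(2y,\tau(K))$.*

(c) *Suppose that $\omega(r)/r\to\infty$ and $\tau(K)>0$, or that $\omega=r$ and $\tau(K)=\infty$. Then $\Pi$ is entire. If $\Pi(\bar z)=0$, then $\tau(D_z)=\tau(K)$. Otherwise $D_z(r)\asymp e^{-2yr}$.*

**Theorem 6.** *Let $\mathcal R$ be the class of coefficients with $K(r)=O(e^{-Nr\log r})$ for every $N$.*

(a) *If $0\ne a\in\mathcal R$, then $\Pi$ has infinitely many zeros. The zeros, with multiplicities, determine $a$ within $\mathcal R$.*

(b) *For every $N>0$ there is $0\ne a\in L^1\cap L^\infty$ with $K(r)=O(e^{-Nr\log r})$ whose $\Pi$ is entire and has no zeros. For this $a$, no $P(\cdot,z)$ with $z\in\mathbb C_+$ decays superexponentially.*

**Credit for the tools.** The entropy formula in Lemma 7 is a Krein-system form of formulas in [BD1] and [DEY]. Its proof uses the continuous version of a formula of Khrushchev [Kh]. The functions $\Pi_r$ below are a renormalized form of Bessonov's regularized Krein functions [B], which are also used in [G1]. Comparing weighted and unweighted approximation is classical on the circle and underlies [G1, G2]. For $a\in L^2$, the equality $\tau(V)=\tau(K)$ is close to [BD2]; our proof is independent. The step that removes the loss in the constants is the exact expansion of $G$ in Lemma 8.

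## 2. Standard facts

For (F1)–(F4) see [D] and [G1, §§1.2, 2.1]. Constants may depend on $a$.

**(F1)** We have $P(r,z)=e^{irz}\overline{P_*(r,\bar z)}$ and
$$|P_*(r,z)|^2-|P(r,z)|^2=2\operatorname{Im}z\int_0^r|P(t,z)|^2dt.$$
For $\operatorname{Im}z\ge0$ this gives $|P|\le|P_*|$ and $|P_*'|\le|a||P_*|$. Hence
$$e^{-L(r)}\le|P_*(r,z)|\le e^{L(r)},\qquad \operatorname{Im}z\ge0. \tag{5}$$

**(F2)** $\mathcal U$ maps $L^2[0,r]$ onto $PW_r$, and $\|g\|_\sigma=\|g/P_*(r,\cdot)\|_2$ for $g\in PW_r$. Indeed, by the Christoffel–Darboux and Cauchy formulas, $\frac1{2\pi}\int_0^rP(t,z)\overline{P(t,\zeta)}\,dt$ is the reproducing kernel of $PW_r$ with the latter norm. By (5),
$$e^{-L(r)}\|g\|_2\le\|g\|_\sigma\le e^{L(r)}\|g\|_2,\qquad g\in PW_r. \tag{6}$$

**(F3) Krein's theorem.** The measure $\sigma$ is Szegő if and only if $D_z(0)<\infty$ for some, equivalently every, $z\in\mathbb C_+$. In that case $|\Pi(z)|^2=2\operatorname{Im}z\,D_z(0)$. If moreover $r_n\to\infty$ and $P(r_n,i)\to0$, then along a subsequence $P_*(r_n,\cdot)\to e^{i\gamma}\Pi$ in $\mathbb C_+$ for some real $\gamma$.

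**(F4) Weyl theory.** Let $y=\operatorname{Im}z>0$. The differential equations in (1) have a nonzero solution $(u,v)$, unique up to a factor, with $\int^\infty e^{yr}(|u|^2+|v|^2)\,dr<\infty$. The ratio $f_r(z)=v(r)/u(r)$ is an analytic map of $\mathbb C_+$ into the unit disc $\mathbb D$, and
$$\frac{1-|f_r(z)|^2}{|1-f_r(z)|^2}=\frac1\pi\int\frac{y\,d\sigma_r(x)}{|x-z|^2}. \tag{7}$$
By (1),
$$\partial_rf_r=-izf_r-a+\bar af_r^2. \tag{8}$$

This is the only solution of (8) on a half-line $[r_0,\infty)$ with values in $\mathbb D$. Indeed, any such solution equals $v/u$ for a solution $(u,v)$ of the system with $|v|<|u|$. The identity
$$\big(e^{yr}(|u|^2-|v|^2)\big)'=-ye^{yr}(|u|^2+|v|^2)$$
then gives the required integrability.

We write $f(r)=f_r(i)$, so that $f'=f-a+\bar af^2$.

**(F5) Krein's construction** [D]. Let $k$ be real, even, bounded and continuous, with $\|k\|_{L^1(\mathbb R)}<1$. Then $\big(1+\int k(t)e^{itx}dt\big)dx$ is the spectral measure of $a(r)=\Gamma_r(0,r)$, where
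$$\Gamma_r(t,s)+\int_0^rk(t-u)\Gamma_r(u,s)\,du=k(t-s).$$

**A summation rule.** Since $\omega$ is nondecreasing, $\sup_{t\ge r}|F(t)|$ has the same rate as $F$. Also $\sum_ne^{-\epsilon\omega(n)}<\infty$ for every $\epsilon>0$. Consequently, if $0\le M(r)\le e^{(\ell+o(1))\omega(r)}$ with $0\le\ell<\infty$, and $s>0$, then
$$\tau\Big(\sum_{n\ge0}M(r+n)|F(r+n)|^s\Big)\ge s\,\tau(F)-\ell. \tag{9}$$
We apply this to integrals over $[r,\infty)$ by splitting them into unit intervals.

## 3. The entropy and the expansion of $G$

We use the identity
$$|P_*-\lambda P|^2-|P-\bar\lambda P_*|^2=(1-|\lambda|^2)(|P_*|^2-|P|^2). \tag{10}$$

**Lemma 7.** *We have*
$$K(r)=2\int_r^\infty\frac{|f|^2}{1-|f|^2}\,dt, \tag{11}$$
*and both sides are finite exactly when $\sigma$ is Szegő. In that case $K(r)\le C_zD_z(r)$ for every $z\in\mathbb C_+$, and*
$$|P_*(r,i)-f(r)P(r,i)|^2=\Pi(i)^2e^{-K(r)}(1-|f(r)|^2). \tag{12}$$

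*Proof.* Let $y=\operatorname{Im}z>0$ and $dm_z=y\,dx/(\pi|x-z|^2)$. Put
$$K_z(r)=\log(1-|f_r(z)|^2)-\int\log(1-|f_r|^2)\,dm_z,\qquad \Lambda_z(r)=\frac{|P_*(r,z)-f_r(z)P(r,z)|^2}{1-|f_r(z)|^2}.$$
By (7), $w_r=(1-|f_r|^2)/|1-f_r|^2$ a.e. Since $1-f_r$ is outer, $K_i=K$.

For $\lambda\in\mathbb D$ let $\phi=(f_r-\lambda)/(1-\bar\lambda f_r)$. Then $1-|\phi|^2=(1-|\lambda|^2)(1-|f_r|^2)/|1-\bar\lambda f_r|^2$. So for every $\zeta\in\mathbb C_+$,
$$-\int\log(1-|\phi|^2)\,dm_\zeta=K_\zeta(r)-\log(1-|\phi(\zeta)|^2).$$
Take $\lambda=f_r(z)$ and compare $\zeta=z$ with $\zeta=i$. Since $m_i\le C_zm_z$, we obtain
$$K_z\ge0,\qquad K\le C_zK_z. \tag{13}$$

Normalize the Weyl solution by $(u,v)(0)=(1,f_0)$. For a.e. real $x$ its boundary values solve the system at $z=x$. Therefore $|u|^2-|v|^2=1-|f_0|^2$, and the Wronskian is $uP_*-vP=e^{ixr}(1-f_0)$. It follows that
$$w=\frac{1-|f_r|^2}{|P_*-f_rP|^2}\quad\text{a.e. on }\mathbb R.$$
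The function $P_*-f_rP=P_*\,(1-f_rP/P_*)$ is outer, because the first factor satisfies (5) and the second has positive real part. Integrating the logarithm against $m_z$, we see that $K_z(r)$ is finite exactly when $\sigma$ is Szegő, and then
$$\Lambda_z(r)=|\Pi(z)|^2e^{-K_z(r)}. \tag{14}$$
This contains (12).

For every $a$, equations (1) and (8) give $(P_*-f_rP)'=\bar af_r(P_*-f_rP)$. From this, (8), (10) and (F1),
$$(\log\Lambda_z)'=\frac{2y|f_r(z)|^2}{1-|f_r(z)|^2},\qquad\Lambda_z(r)\ge2y\int_0^r|P(t,z)|^2dt. \tag{15}$$
If the integral in (11) is finite, then $\Lambda_i$ is bounded, so $\sigma$ is Szegő by (F3).

Conversely, let $\sigma$ be Szegő. Then (14), (15) and (F3) give
$$1-e^{-K_z(r)}\le2yD_z(r)/|\Pi(z)|^2.$$
Thus $K_z$ decreases to $0$ and $K_z\le C_zD_z$. Now (13) gives $K\le C_zD_z$, and integrating (15) at $z=i$ gives (11). ∎

For Szegő $\sigma$ define
$$U(r,z)=P_*(r,z)-f(r)P(r,z),\qquad\kappa(r)=\frac{\Pi(i)}{U(r,i)},\qquad\Pi_r=\kappa(r)U(r,\cdot),\qquad b=-i\kappa f.$$
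By (12),
$$|\kappa|^2(1-|f|^2)=e^{K}. \tag{16}$$

**Lemma 8.** *Let $\sigma$ be Szegő. Then*
$$G_r(z):=\frac{\Pi_r(z)-\Pi(i)}{z-i}=\int_0^rb(t)P(t,z)\,dt,\qquad 2\int_r^\infty|b|^2=e^{K(r)}-1. \tag{17}$$
*As $r\to\infty$, $G_r\to G$ pointwise in $\mathbb C_+$ and in $L^2(w\,dx)$.*

*Proof.* Using (1) and $f'=f-a+\bar af^2$, we compute
$$U'=-aP-f'P-f(izP-\bar aP_*)=\bar afU-i(z-i)fP.$$
At $z=i$ this gives $\kappa'=-\bar af\kappa$. Hence $\partial_r\Pi_r=(z-i)bP$. Since $\Pi_0\equiv\Pi(i)$, the first formula follows. By (16) and (11), $2|b|^2=-(e^K)'$, which gives the second.

Fix $z\in\mathbb C_+\setminus\{i\}$. Since $b$ and $P(\cdot,z)$ lie in $L^2$, $G_r(z)$ converges. By (F3) we can choose $r_n\to\infty$ with $P(r_n,z)\to0$, $P(r_n,i)\to0$ and $P_*(r_n,\cdot)\to e^{i\gamma}\Pi$. Then
$$\Pi_{r_n}(z)=\Pi(i)\,U(r_n,z)/U(r_n,i)\to\Pi(z),$$
so the limit of $G_r(z)$ is $G(z)$.

The family $G_r=\mathcal U(b1_{[0,r]})$ is Cauchy in $L^2(\sigma)$. Since $G_r\in PW_r$ and $\Pi$ is outer, Smirnov's theorem shows that the functions $G_r/\Pi$ lie in $H^2$. They form a Cauchy family there, and the limit must be $G/\Pi$. This gives convergence in $L^2(w\,dx)$, and at $z=i$ as well. ∎

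Put $h=|f|/(1-|f|^2)$. Since $h\le|f|+|f|^2/(1-|f|^2)$, formula (11) gives
$$\int_r^{r+1}h\le\sqrt{K(r)}+K(r). \tag{18}$$

**Lemma 9.** *Suppose $\sum_n\sqrt{K(n)}<\infty$. Then $\sigma$ is absolutely continuous, and $\Pi$ extends continuously and without zeros to $\operatorname{Im}z\ge0$. Moreover,*
$$\big|\log|\Pi(z)/\Pi_r(z)|\big|\le2|z-i|\int_r^\infty h,\qquad\operatorname{Im}z\ge0, \tag{19}$$
$$|\partial_r\Pi_r(z)|\le Ce^{C|z|}\,h(r)\,e^{r\max(0,-\operatorname{Im}z)},\qquad z\in\mathbb C, \tag{20}$$
*and, for each fixed $z$ with $y=\operatorname{Im}z>0$,*
$$D_z(r)\asymp K(r)+\int_r^\infty e^{-2yt}|\Pi_t(\bar z)|^2dt. \tag{21}$$

*Proof.* By (18), $h\in L^1$. Let $\Pi_r^*(z)=e^{irz}\overline{\Pi_r(\bar z)}=\bar\kappa\,(P-\bar fP_*)$. Then
$$(1-|f|^2)P=\Pi_r^*/\bar\kappa+\bar f\,\Pi_r/\kappa. \tag{22}$$
Since $\partial_r\Pi_r=(z-i)bP$, it follows that
$$|\partial_r\Pi_r|\le|z-i|\,h\,(|\Pi_r|+|\Pi_r^*|).$$

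For $\operatorname{Im}z\ge0$ we have $\Pi_r(z)\ne0$, and $|\Pi_r^*|\le|\Pi_r|$ by (10). Hence $|\partial_r\log\Pi_r|\le2|z-i|h$. So $\Pi_r$ converges locally uniformly in the closed half-plane to a zero-free function, which extends $\Pi$ by Lemma 8. We also obtain (19) and the bound $|\Pi_r(z)|\le\Pi(i)e^{2\|h\|_1|z-i|}$.

For $\operatorname{Im}z<0$, both $|\Pi_r(z)|$ and $|\Pi_r^*(z)|$ are at most $e^{r|\operatorname{Im}z|}|\Pi_r(\bar z)|$. This proves (20).

For fixed $z\in\mathbb C_+$ we have $|\Pi_r^*(z)|\le|\Pi_r(z)|\le C_z$. So (22) and (16) give
$$|P|^2\le\frac{2|\Pi_r^*|^2+2|f|^2|\Pi_r|^2}{1-|f|^2}\le2|\Pi_r^*|^2+\frac{4C_z^2|f|^2}{1-|f|^2},\qquad|\Pi_r^*|\le e^{K(0)/2}|P|+C_z|f|.$$
Integrating, and using (11) and $K\le C_zD_z$, we get (21).

It remains to prove absolute continuity. Choose $1\le r_n\to\infty$ with $f(r_n)\to0$. Then $|\kappa(r_n)|\to1$. Since $|P|=|P_*|$ on $\mathbb R$, the functions $\rho_n=|P_*(r_n,\cdot)|^{-2}$ converge to $|\Pi|^{-2}$ locally uniformly on $\mathbb R$.

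Fix a Schwartz function $g\in PW_1$ without zeros on $[0,1]$, and let $g_s=g(\cdot-s)$. By (F2),
$$\int|g_s|^2\rho_n\,dx=\|g_s\|_\sigma^2\le e^{2L(1)}\|g\|_2^2.$$
Thus $\int_s^{s+1}\rho_n$ is bounded uniformly in $s$ and $n$. We may therefore let $n\to\infty$ and obtain $\|g_s\|^2_\sigma=\int|g_s|^2w\,dx$. So the singular part of $\sigma$ vanishes on every interval $[s,s+1]$. ∎

## 4. Proof of Theorem 3(a) and (b)

(a) The first claim is contained in Lemmas 7 and 9. If $\sigma$ is absolutely continuous and Szegő, Lemma 8 gives $G=\mathcal Ub$ in $L^2(\sigma)$. By (F2) and (17),
$$\operatorname{dist}^2_{L^2(\sigma)}(G,PW_r)=2\pi\int_r^\infty|b|^2=\pi(e^{K(r)}-1).$$

(b) Put $W=\pi(e^K-1)$, so that $\tau(W)=\tau(K)$. By (9), it suffices to prove
$$\sqrt{W(r)}\le e^{L(1)}\sum_{n\ge0}\sqrt{T(r+n)},\qquad\sqrt{T(r)}\le\sum_{n\ge0}e^{L(r+n+1)}\sqrt{W(r+n)}. \tag{23}$$

Suppose the first sum is finite. Then $\sigma$ is absolutely continuous and Szegő, and $G\in H^2$. Write $G=g+\sum_ng_n$, where $g\in PW_r$ and $g_n$ has spectrum in $[r+n,r+n+1]$. Since $e^{-i(r+n)x}g_n\in PW_1$, (6) gives
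$$\|g_n\|_\sigma\le e^{L(1)}\sqrt{T(r+n)}.$$
So the series also converges in $L^2(\sigma)$, and its sum is the same because $\sigma$ is absolutely continuous. Now (2) gives the first inequality.

Suppose the second sum is finite. Then $\sigma$ is absolutely continuous and Szegő by (a). The function $G_{r+n+1}-G_{r+n}$ lies in $PW_{r+n+1}$, and by (17) its $\sigma$-norm is at most $\sqrt{W(r+n)}$. By (6),
$$\|G_{r+n+1}-G_{r+n}\|_2\le e^{L(r+n+1)}\sqrt{W(r+n)}.$$
Hence $G_{r+n}$ converges in $H^2$, and the limit is $G$ by Lemma 8. Since $\sqrt{T(r)}\le\|G-G_r\|_2$, the second inequality follows. ∎

## 5. Proof of (4)

Write $\|g\|_{q,r}=\|g\|_{L^q[r,r+1]}$ and $M(r)=1+\|a\|_{p,r}$.

**Lemma 10.** *Let $g$ be absolutely continuous on $[r,r+1]$, with $|g|\le1$ and $|g'|\le1+2|a|$. Then*
$$\|g\|_{\infty,r}\le7M(r)\|g\|_{2,r}^{\theta},\qquad\int_r^{r+1}|a||g|^2\le49M(r)^3\|g\|_{2,r}^{3\theta}.$$

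*Proof.* Let $\nu=2/p'\in(0,2)$, so that $\theta=\nu/(1+\nu)$. Since $\min|g|\le\|g\|_{2,r}\le1$, Hölder's inequality gives
$$\|g\|_{\infty,r}^{1+\nu}\le\|g\|_{2,r}^{1+\nu}+(1+\nu)\int_r^{r+1}|g|^\nu|g'|\le7M(r)\|g\|_{2,r}^\nu.$$
This proves the first bound. For the second, use
$$\int_r^{r+1}|a||g|^2\le\|a\|_{p,r}\|g\|_{\infty,r}^{2-\nu}\|g\|_{2,r}^\nu$$
and $\theta(2-\nu)+\nu=3\theta$. ∎

Put $\beta_g(r)=\int_r^\infty(|g|+2|a||g|^2)$, which is nonincreasing. Suppose Lemma 10 applies to $g$ for all large $r$, and let $t_g$ be the rate of $\int_r^\infty|g|^2$. Then (9) gives
$$2\tau(g)\ge\theta\,t_g,\qquad2\tau(\beta_g)\ge\min(1,3\theta)\,t_g,\qquad\tau(\beta_g)\ge\tau(g). \tag{24}$$
Note that $\theta<1$, and that $3\theta\ge1$ exactly when $p\ge4/3$.

**From $K$ to $A$.** Let $\tau(K)>0$. Lemma 10 applies to $f$, and $t_f\ge\tau(K)$ by (11). By (24), $f\to0$ and $\beta_f<\infty$. Integrating $a=f-f'+\bar af^2$ shows that $A$ exists and
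$$A(r)=f(r)+\int_r^\infty(f+\bar af^2),\qquad\text{so}\qquad|A|\le|f|+\beta_f.$$
Now (24) and (9) give $2\tau(A)\ge\theta\tau(K)$. If $p\ge4/3$, they also give $\tau(V)\ge\tau(K)$.

**From $A$ to $K$.** By (9), $\tau(V)\ge2\tau(A)$, so we may assume $\tau(V)>0$. Then (24) applies to $g=A$ with $t_A=\tau(V)$. Thus $A$ and $\beta=\beta_A$ have positive rates. Choose $r_0$ such that
$$|A|+2\beta\le\tfrac12\ \text{ on }[r_0,\infty),\qquad\int_{r_0}^\infty|a|(|A|+2\beta)\le\tfrac14.$$
For continuous functions $g$ on $[r_0,\infty)$ with $|g|\le2\beta$, define
$$\Phi g(r)=-\int_r^\infty e^{r-t}\big(A+\bar a(A+g)^2\big)\,dt.$$
Then
$$|\Phi g(r)|\le\beta(r)+8\beta(r)\int_r^\infty|a|\beta\le2\beta(r),\qquad\|\Phi g_1-\Phi g_2\|_\infty\le\tfrac12\|g_1-g_2\|_\infty.$$
So $\Phi$ has a fixed point $g$. The function $A+g$ solves (8) at $z=i$, and $|A+g|\le1/2$. By the uniqueness in (F4), $f=A+g$ on $[r_0,\infty)$.

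Formula (11) now gives $K(r)\le C\big(V(r)+\int_r^\infty\beta^2\big)$ for $r\ge r_0$. Hence $\tau(K)\ge\min(\tau(V),2\tau(\beta))$. By (24), this is at least $2\tau(A)$, and at least $\tau(V)$ when $p\ge4/3$. ∎

## 6. Solutions and resonances

**Proof of Theorem 5.** Part (a) follows from Lemma 7 and (F3). In the other parts we may assume $\tau(K)>0$, so Lemma 9 applies.

(b) Let $0<c<\tau(K)/2$, and assume also $c<y$ if $\alpha=1$. By (20) and (18),
$$e^{-yr}|\Pi_r(\bar z)|\le C\Big(e^{-yr}+\int_0^re^{-y(r-t)}h(t)\,dt\Big)\le C'\sum_{0\le n\le r}e^{-y(r-n)-cn^\alpha}.$$
Since $n^\alpha\ge r^\alpha-(r-n)^\alpha$, the last sum is at most
$$e^{-cr^\alpha}\sum_{0\le n\le r}e^{-y(r-n)+c(r-n)^\alpha}=O(e^{-cr^\alpha}).$$
Now (21) gives $\tau(D_z)\ge2c$.

(c) Here $\int h(t)e^{st}dt<\infty$ for all $s$. By (20), $\Pi_r$ converges locally uniformly in $\mathbb C$, so $\Pi$ is entire. If $\Pi(\bar z)=0$, then
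$$|\Pi_r(\bar z)|\le C\int_r^\infty h(t)e^{yt}dt.$$
By (18) and (9), the right side has rate at least $\tau(K)/2$. So (21) gives $\tau(D_z)\ge\tau(K)$. If $\Pi(\bar z)\ne0$, then (21) gives $D_z(r)\asymp e^{-2yr}$. ∎

**Lemma 11.** *Let $g$ be entire, with $e^g$ outer in $\mathbb C_+$. If $\operatorname{Re}g(z)\le C_\epsilon e^{\epsilon|z|}$ for every $\epsilon>0$, then $g$ is constant.*

*Proof.* By the Borel–Carathéodory inequality, $g$ has zero exponential type. The integral formula for an outer function gives $|g(x+i)|\le C(1+x^2)$. By the Phragmén–Lindelöf principle, $g$ is a polynomial. The polynomial $\operatorname{Re}g|_{\mathbb R}$ is integrable against $dx/(1+x^2)$, so it is constant. Its Poisson integral is $\operatorname{Re}g$, which is therefore constant too. ∎

**Proof of Theorem 6(a).** For $a\in\mathcal R$ and $N\ge1$, (18) gives $\int_n^{n+1}h\le C_N(n!)^{-N}$. Also
$$\sum_n\frac{e^{n|z|}}{(n!)^N}\le\Big(\sum_n\frac{e^{n|z|/N}}{n!}\Big)^N=\exp\big(Ne^{|z|/N}\big).$$
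Integrating (20), we find that $\Pi$ is entire and
$$\log|\Pi(z)|\le C_\epsilon e^{\epsilon|z|}\quad\text{for every }\epsilon>0. \tag{25}$$

Suppose $\Pi$ has finitely many zeros. Then $\Pi=qe^g$, where $q$ is a polynomial with zeros in the open lower half-plane. Such a polynomial is outer, so Lemma 11 shows that $\Pi$ is a polynomial.

If $\Pi$ is not constant, then $w\to0$ at infinity. As $\sigma=w\,dx$, this contradicts the lower bound in (6) for translates of a fixed nonzero function in $PW_1$. So $\Pi$ is constant and $K(0)=0$. Then $f\equiv0$ by (11), and $a=0$ by (8).

Now let $a^{(1)},a^{(2)}\in\mathcal R$ have the same zeros, so that $\Pi^{(1)}/\Pi^{(2)}=e^g$ with $g$ entire. By (25) and Nevanlinna's first main theorem, the characteristic of $e^g$ at radius $R$ is $O(e^{\epsilon R})$ for every $\epsilon>0$. The maximum of $\operatorname{Re}g$ on $|z|=R$ is at most three times the characteristic at $2R$. So Lemma 11 applies, and the two spectral measures are proportional.

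For any coefficient, (8) gives
$$|f_0(iy)|\le e^{-y}+2\int_0^1e^{-yt}|a(t)|\,dt\to0\qquad(y\to\infty).$$
By (7), the proportionality constant is $1$. Since the spectral measure determines the coefficient, $a^{(1)}=a^{(2)}$. ∎

**Proof of Theorem 6(b).** Take $0<\eta<2/N$ and a real nonzero $\varphi\in C_c^\infty(0,\eta)$ with $\|\varphi\|_1\le1/4$. Put
$$g(z)=\int\varphi(t)e^{itz}dt,\qquad\varphi_e(t)=\varphi(|t|),\qquad k=\sum_{n\ge1}\frac{(-1)^n}{n!}\varphi_e^{*n}.$$
Then $k$ is real, even, bounded and continuous, and $\|k\|_1\le e^{1/2}-1<1$. Moreover $1+\int k(t)e^{itx}dt=|e^{g(x)}|^{-2}$.

By (F5), $|e^g|^{-2}dx$ is the spectral measure of a coefficient $a$, which is nonzero because $g\neq0$. The Neumann series for $\Gamma_r$ gives $|a|\le\sum_{n\ge1}|k|^{*n}\in L^1\cap L^\infty$. The function $\Pi=e^g$ is entire and has no zeros.

Let $n=\lfloor r/\eta\rfloor$ and $S=\sum_{j\le n}g^j/j!$. Then $(S-S(i))/(z-i)\in PW_r$, and $|e^g-S|\le1/n!$ for $\operatorname{Im}z\ge0$. Hence $T(r)\le4\pi/(n!)^2$.

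For the gauge $r\log(1+r)$, inequality (3) gives $\tau(K)\ge\tau(T)\ge2/\eta>N$. By Theorem 5(c), $D_z(r)\asymp e^{-2r\operatorname{Im}z}$ for every $z\in\mathbb C_+$, so $P(\cdot,z)$ does not decay superexponentially. ∎

## 7. Sharpness

### 7.1. Proof of Theorem 3(c)

Let $\rho(t)=\lambda\alpha t^{\alpha-1}$, $R_k=4^{k^2}$ and $N_k=e^{cR_k^\alpha}$. For $k\ge1$ let $I_k=[2R_{k-1},R_k]$. Set $a=0$ outside $\bigcup I_k$, and define inductively
$$a(t)=-\frac{\psi_k}{\bar\psi_k}\,\rho(t)e^{-iN_kt}\quad(t\in I_k),\qquad\psi_k=P_*(2R_{k-1},N_k).$$
The number $\psi_k\ne0$ depends only on the earlier blocks. We have $L(R_k)=(\lambda+o(1))R_k^\alpha$ and $L(R_{k-1})=o(R_k^\alpha)$.

*The entropy is small.* Integration by parts bounds the integral of $a$ over any subinterval of $I_k$ by $CR_k^\alpha/N_k$. Hence $\tau(A)\ge c$. Since $a$ is polynomially bounded, §5 gives $\tau(K)\ge2c$ and $f\to0$. By (18) and (9),
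$$\int_{2R_k}^\infty h\le\exp\big(-(2^\alpha c-o(1))R_k^\alpha\big)=o(1/N_k). \tag{26}$$

*The function $\Pi$ is large near $N_k$.* At $z=N_k$ we have $P=e^{iN_kt}\overline{P_*}$. So on $I_k$ the system reads $P_*'=(\psi_k/\bar\psi_k)\rho\,\overline{P_*}$. Its solution is $P_*(t,N_k)=\psi_k\exp\int_{2R_{k-1}}^t\rho$. By (5),
$$|P_*(R_k,N_k)|\ge B_k:=e^{L(R_k)-2L(R_{k-1})}.$$

The function $P_*(R_k,\cdot)$ has exponential type at most $R_k$ and is bounded by $e^{L(R_k)}$ on $\mathbb R$. By Bernstein's inequality, $|P_*(R_k,x)|\ge B_k/2$ on
$$J_k=[N_k,N_k+d_k],\qquad d_k=\frac{e^{-2L(R_{k-1})}}{2R_k}=e^{-o(R_k^\alpha)}.$$

Since $a=0$ on $(R_k,2R_k)$, we have $P_*(2R_k,\cdot)=P_*(R_k,\cdot)$. On $\mathbb R$ we have $|\Pi_r|\ge(1-|f(r)|)|P_*(r,\cdot)|$, because $|\kappa|\ge1$. Applying (19) with $r=2R_k$ and using (26), we get $|\Pi|\ge B_k/4$ on $J_k$ for large $k$. Therefore
$$\int_{J_k}\frac{|\Pi|^2}{1+x^2}\,dx\ge\exp\big((2\lambda-2c-o(1))R_k^\alpha\big)\to\infty,$$
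and $G\notin L^2(\mathbb R)$.

In this example $\tau(T)=0$, $\ell=\lambda$ and $\tau(K)\ge2c$. Since $c$ may be arbitrarily close to $\lambda$, the constant $2$ in (3) cannot be lowered. ∎

### 7.2. Sharpness in Theorem 4

Let $f:\mathbb R_+\to\mathbb D$ be any locally absolutely continuous function. Put
$$u=f-f',\qquad a=\frac{u+f^2\bar u}{1-|f|^4}.$$
Then $a-\bar af^2=u$. By the uniqueness in (F4), $f(r)=f_r(i)$ for this coefficient.

Take $\epsilon_n,\delta_n\in(0,1]$ and $m_n\in\mathbb N$. For all large $n$ set
$$f(n+t)=\frac{\epsilon_n}4\big(1-e^{2\pi im_nt/\delta_n}\big),\qquad0\le t\le\delta_n,$$
and let $f=0$ elsewhere. Then $a$ vanishes outside the intervals $[n,n+\delta_n]$, and on them
$$|a|\le C\epsilon_nm_n/\delta_n,\qquad a=-f'-f^2\overline{f'}+O(|f|+|f|^4|f'|).$$
Direct integration and (11) give
$$\int_n^{n+1}a=\frac{\pi i}{16}m_n\epsilon_n^3+O(\epsilon_n\delta_n+m_n\epsilon_n^5),\qquad K(n)\asymp\sum_{j\ge n}\epsilon_j^2\delta_j. \tag{27}$$
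Let $\omega=r^\alpha$. We make three choices of parameters.

1. Take $\epsilon_n=e^{-n^\alpha}$, $m_n=1$ and $\delta_n=n^{2/(p-1)}\epsilon_n^{p'}$. Then $\int_n^{n+1}|a|^p\le Cn^{-2}$, so $a\in L^p$. Also $\tau(K)=2+p'=2/\theta$. Since $\int_n^{n+\delta_n/2}a\sim-\epsilon_n/2$, we have $\tau(A)\le1$. So the first inequality in (4) is attained.

   If $p<4/3$, then $p'>4$, and (27) gives $\operatorname{Im}A(n)\ge\epsilon_n^3/8$ for large $n$. Since $A$ is constant on $[n-\frac12,n]$, we get $\tau(V)\le6<\tau(K)$.

2. Take $\epsilon_n=n^{-2}$, $m_n=1$ and $\delta_n=e^{-n^\alpha}$. Then $a\in L^1$ and $\tau(K)=1$. But $|A(n)-A(n+1)|\asymp n^{-6}$, so $\tau(A)=0$.

3. Take $\epsilon_n=e^{-n^\alpha}$, $m_n=\lceil\epsilon_n^{-3}\rceil$ and $\delta_n=1$. Then $|a(r)|\le Ce^{2r^\alpha}$ and $\tau(K)=2$. But $\int_0^\infty a$ diverges by (27). ∎

## 8. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Theorem 4 applies to every $a\in L^p$. It gives (A)$\Leftrightarrow$(C), and $\tau(V)=\tau(K)$ when $p\ge4/3$.

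Inequality (3) gives (B)$\Rightarrow$(C). Hölder's inequality, applied to the tails of $a$, gives $L(r)=o(r^{1-1/p})$. So for $\alpha\ge1-1/p$ we have $\ell=0$ and $\tau(T)=\tau(K)$.

Next, $\sup_z\tau(D_z)=\tau(K)$ for every $\alpha>0$. For $\alpha\le1$ this is Theorem 5(a),(b). For $\alpha>1$ it follows from Theorem 5(a),(c), because when $\tau(K)>0$, Theorem 6(a) provides a zero of $\Pi$. By Lemma 9 this zero lies in the open lower half-plane.

If (D) holds at $z$, then $\tau(D_z)>0$, so (C) holds. Conversely, assume (C) and choose $z$ with $\tau(D_z)>0$. By §5, $f\to0$, so
$$|P|\le|P_*|\le|\Pi_r(z)|/(1-|f|)$$
is bounded in $r$. By (1), $|P'|\le C(1+|a|)$. Lemma 10, applied to a small multiple of $P(\cdot,z)$, gives (D).

This proves parts 1 and 2. For part 3, the coefficient of Theorem 3(c) lies in $L^p$ when $\alpha<1-1/p$. ∎

**Proof of Corollary 2.** We recall the definitions from [G1]. Let $Y$ be the zero-energy fundamental matrix of the Dirac operator associated with (1), whose potential at $r$ is built from $a(2r)$. Put
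$$E(r)=\det\int_r^{r+2}Y^*Y\,dt-4,\qquad\Delta_E=\sup\{\delta:E(r)=O(e^{-\delta r})\}.$$
If $\sigma$ is absolutely continuous and Szegő, $\Delta_\Pi$ is the supremum of those $\delta$ for which $\Pi$ continues to $\operatorname{Im}z>-\delta$ with $\Pi(z-i\delta)/(z+i)\in H^2(\mathbb C_+)$. Otherwise $\Delta_\Pi=0$. Both suprema are taken over $\delta>0$, with $\sup\emptyset=0$.

Take $\omega=r$. The theorem of Bessonov and Denisov [BD1, Theorem 1.2], applied to the shifted potential, gives absolute constants $c_1,c_2>0$ with
$$c_1K(2r)\le\sum_{n\ge0}E(r+n)\le c_2K(2r)e^{c_2K(2r)}.$$
Hence $\Delta_E=2\tau(K)$.

The condition defining $\Delta_\Pi$ is equivalent to $G(\cdot-i\delta)\in H^2$. By the Paley–Wiener theorem, this means that $G\in H^2$ and $e^{\delta\xi}\mathcal FG(\xi)\in L^2$. Hence $\Delta_\Pi=\tau(T)/2$.

If $L(r)=o(r)$, then (3) gives $\tau(K)=\tau(T)$, that is, $\Delta_E=4\Delta_\Pi$. ∎
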